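# Mobile impurity in a 1D Bose gas: proof of the absence of self-localization and a bound on the polaron mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a mobile impurity in a one-dimensional Bose gas with contact interactions. Mean-field theory predicts that it traps itself, whereas simulations with forty bosons in a box found no such state. We prove the absence of self-localization in the box for all masses, all boson repulsions and all impurity couplings, attractive or repulsive. At density $n$ and distance $d$ from the walls, the ground-state impurity density is at most $Cn/\sqrt{\ln(nd)}$, uniformly in the particle number. This rate is attained by impenetrable particles. For a repulsive impurity on a ring we prove more, provided the polaron energy lies below that of a black soliton. The effective mass then stays bounded in the thermodynamic limit, and confinement to a length $\ell$ costs an energy of order $\ell^{-2}$. The condition holds for every mass at moderate coupling, and for every finite repulsion if the impurity is heavy enough.

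## I. Introduction

An impurity atom deforms a surrounding Bose gas, and the two move together as a Bose polaron. An old question is whether the deformation can trap the impurity that creates it. Theories that factorize the state into an impurity orbital and a condensate say that it can [1–3]. In one dimension this decoupling mean-field (DMF) approximation gives a self-localized polaron at every nonzero coupling.

Correlations weaken the effect. With a correlated variational state, Zschetzsche and Zillich [4] obtained self-localization only at strong attraction or repulsion. They related it to the steep rise of the effective mass in Monte Carlo data [5].

Breu, Vidal Marcos, Will and Fleischhauer [6] then simulated the full problem in a box. They found the impurity either spread over the box or bound to a wall, as predicted at weak coupling in Ref. [7], and concluded that self-localization is an artifact. Their comparison with DMF used $N=40$ bosons at Tonks parameter $\gamma=0.4$. A simulation of fixed size cannot exclude a large but finite localization length.

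On the analytical side, low-energy theories describe a dispersing polaron [8,9], and the Bethe ansatz gives its mass at special equal-mass points [10,11]. Rigorous work on self-trapping mostly concerns Fröhlich-type models, whose phonon field is Gaussian [12,13]. We know of no proof for the microscopic Bose gas at general parameters.

Here we prove two results.

- Theorem 1 establishes the conclusion of Ref. [6] in the thermodynamic limit for all parameters. It includes the strong attraction and repulsion at which Ref. [4] predicts self-localization.
- Theorem 2 shows, in a stated parameter range, that the polaron has a finite mass and resists confinement as a free particle does.

The first proof develops the uncertainty-principle method of Pitaevskii and Stringari [14] and Momoi [15], which excludes symmetry breaking given a bound on a susceptibility. We derive all the required bounds from the Hamiltonian, with the walls and the impurity present.

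Section II defines the model. Section III treats the box and Sec. IV the ring. The Bethe-ansatz estimates for the pure gas are in the Appendix.

## II. Model

With $\hbar=1$, the Hamiltonian of $N$ bosons of mass $m$ and an impurity of mass $M<\infty$, position $X$ and momentum $\hat p$ is

$$
H=H_B+\frac{\hat p^2}{2M}+g_{\rm IB}W,\qquad W=\sum_{j=1}^N\delta(x_j-X),\tag{1}
$$

$$
H_B=-\sum_{j=1}^N\frac{\partial_j^2}{2m}+g\sum_{1\le i<j\le N}\delta(x_i-x_j).
$$

We allow $0<g\le\infty$ and $-\infty<g_{\rm IB}\le\infty$. Operators are defined by their quadratic forms. An infinite coupling means that the wave function vanishes at contact and the corresponding term is omitted.

The system has length $L$, density $n=N/L$ and Tonks parameter $\gamma=mg/n$. The thermodynamic limit is taken at fixed density, masses and couplings. In the derivations we set $m=n=1$, so that $L=N$ and $g=\gamma$. We also write $x_0=X$, $m_0=M$, and $m_j=1$ for $j\ge1$.

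For comparison, the weak-coupling DMF impurity density is [3]

$$
\rho_{\rm DMF}(x)=\frac1{2\lambda}\,{\rm sech}^2\frac{x-x_c}{\lambda},\tag{2}
$$

where $\lambda\propto1/(Mg_{\rm IB}^2)$ does not depend on $L$.

## III. Absence of self-localization in a box potential

### A. Bound on the impurity density

Let all particles be confined by hard walls at $0$ and $L$, and let $d(a)=\min(a,L-a)$.

**Theorem 1.** *There is a constant $C$, depending only on $\gamma$, $M/m$ and $\max(0,-mg_{\rm IB}/n)$, such that the impurity density $\rho$ of every ground state satisfies*

$$
\rho(a)\le\frac{Cn}{\sqrt{\ln[n\,d(a)]}}\tag{3}
$$

*for all $N$ and all $a$ with $n\,d(a)\ge2$.*

In particular, the probability of finding the impurity within $\ell\le L/4$ of the center is at most $Cn\ell/\sqrt{\ln N}$. No profile of fixed width, such as Eq. (2), survives there as $N\to\infty$. More generally, a window of fixed length can retain a nonzero probability only if it stays at a bounded distance from a wall. The edge localization of Refs. [6,7] is thus the only possible kind.

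Throughout this section, $C$ denotes constants with the dependence stated in the theorem.

### B. Sum rules for deformations of the box

The real and imaginary parts of a ground state are ground states, so we take $\Psi$ real and normalized. Let $E$ be its energy, $A=H-E\ge0$, and $n_B$ its boson density. Define

$$
t(y)=\sum_{j=0}^N\frac1{m_j}\int\delta(x_j-y)(\partial_j\Psi)^2,\qquad
w(y)=\sum_{j=1}^N\int\delta(x_j-y)\delta(X-y)\Psi^2,
$$

$$
v_B(y)=\gamma\!\!\sum_{1\le i<j\le N}\int\delta(x_i-y)\delta(x_j-y)\Psi^2,\qquad
v=v_B+g_{\rm IB}w,\qquad \nu=n_B+\frac\rho M .
$$

Then $E=\int(t/2+v)\,dy$.

Take a smooth $h>0$ with $\int_0^L dy/h=L$. The map $x(y)=\int_0^y dy'/h(y')$ sends the box onto itself, and

$$
\Psi_h\big(x(y_0),\dots,x(y_N)\big)=\Psi(y_0,\dots,y_N)\prod_j\sqrt{h(y_j)}
$$

is a normalized trial state. In the variables $y_j$, the derivative $\partial_j$ becomes $h\partial_j+h'/2$, and each contact term acquires a factor $h$. Its energy is therefore

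$$
E[h]=\int\Big(\tfrac12h^2t+\tfrac14hh'\nu'+\tfrac18h'^2\nu+hv\Big)
=\tfrac12\Lambda(h^2)+\int\Big(h-\tfrac12h^2\Big)v+\tfrac18\int h'^2\nu ,
$$

where $\Lambda(\eta)=\int[\eta(t+v)-\tfrac14\eta''\nu]$. We used that $\nu$ vanishes at the walls.

The first variation at $h=1$ in the direction $\eta$ is $\Lambda(\eta)$. It must vanish whenever $\int\eta=0$. Hence, for every smooth $\eta$,

$$
\Lambda(\eta)=\Pi_L\int\eta,\qquad \Pi_L=\frac1L\int(t+v).\tag{4}
$$

This says that the pressure is uniform. The constraint on $h$ gives $\int(h-1)=\int(h-1)^2/h$, so that exactly

$$
E[h]-E=\Pi_L\int(h-1)^2\Big(\frac12+\frac1h\Big)-\frac12\int(h-1)^2v+\frac18\int h'^2\nu .\tag{5}
$$

Now let $u$ be smooth with compact support in $(0,L)$, and set

$$
D_u=\sum_{j=0}^N\Big[u(x_j)\partial_j+\tfrac12u'(x_j)\Big].
$$

For $1/h=1+su'$, the quotient $(\Psi_h-\Psi)/s$ tends to $-D_u\Psi$ in norm as $s\to0$. Since $A\Psi=0$, the quadratic form of $A$ on this quotient equals $(E[h]-E)/s^2$. Closed nonnegative forms are lower semicontinuous. Thus $D_u\Psi$ lies in the form domain, and

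$$
\langle D_u\Psi,AD_u\Psi\rangle\le S_+(u):=\frac32\Pi_L\int u'^2-\frac12\int u'^2v+\frac18\int u''^2\nu .\tag{6}
$$

This is an inhomogeneous version of the third-moment sum rule [16].

A second sum rule follows from $F_u=\sum_jm_j\int_0^{x_j}u$. The commutator with the kinetic energy gives $AF_u\Psi=-D_u\Psi$, and

$$
\langle F_u\Psi,AF_u\Psi\rangle=S_-(u):=\frac12\int u^2(n_B+M\rho).\tag{7}
$$

The Cauchy–Schwarz inequality for $A$ then yields, for any two such fields,

$$
|\langle D_u\Psi,D_{\tilde u}\Psi\rangle|\le\sqrt{S_-(u)\,S_+(\tilde u)} .\tag{8}
$$

### C. Local density of the gas

To use Eq. (8) we must show that the bosons do not accumulate anywhere. Put $g_-=\max(0,-g_{\rm IB})$. We claim that

$$
\Pi_L\le C,\qquad \int_{|y-a|\le r}(n_B+g_-w)\,dy\le Cr\quad\text{for all }a\in[0,L],\ r\ge1 .\tag{9}
$$

Let $\sigma=t+v+g_-w$, so that $\sigma\ge t+v_B\ge0$. We begin with a local exclusion estimate of the kind used in Ref. [17]. On an interval $I$ of length $\ell\le1$, any real function obeys

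$$
f(x)^2\le2f(y)^2+2\ell\int_If'^2,\qquad x,y\in I.\tag{10}
$$

Let $N_I$ count the bosons in $I$, let $K$ be a positive integer, and let $\zeta$ be either $1$ or the indicator of $X\in I$. When at least $K$ bosons other than $j$ lie in $I$, apply Eq. (10) to $\Psi$ as a function of $x_j$. Average $y$ over the positions of those bosons and integrate $x$ over $I$. Summing over $j$ controls all configurations with $N_I>K$, and therefore

$$
\langle\zeta N_I\rangle\le K\langle\zeta\rangle+\Big(\frac{4\ell}{K\gamma}+2\ell^2\Big)\int_I\sigma .
$$

Applying Eq. (10) with $x=X$, and integrating $y$ over $I$, gives in turn

$$
\int_Iw\le\frac2\ell\langle1_{X\in I}N_I\rangle+2\ell\int_I\sigma
\le\frac{2K}\ell\int_I\rho+\Big(\frac8{K\gamma}+6\ell\Big)\int_I\sigma .
$$

Tile the box with such intervals. Let $\eta$ be either $1$ or ${\rm sech}[(y-a)/r]$. Both weights change by at most a factor $e$ on each interval. Choosing $\ell$ small and $K$ large, we obtain for any $\delta>0$

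$$
\int\eta n_B\le C_\delta\int\eta+\delta\int\eta\sigma,\qquad
\int\eta w\le C_\delta+\delta\int\eta\sigma .\tag{11}
$$

For $\eta=1$ and small $\delta$, this gives $E\ge\frac12\int\sigma-g_-\int w\ge\frac14\int\sigma-C$. Placing the $N+1$ particles in disjoint intervals of equal length shows that $E\le CL$. Hence $\Pi_L\le L^{-1}\int\sigma\le C$.

For the sech weight we have $|\eta''|\le\eta$. Equations (4) and (11), with $\delta$ small, give

$$
\int\eta\sigma=\Pi_L\int\eta+\frac14\int\eta''\nu+g_-\int\eta w\le Cr+\frac12\int\eta\sigma .
$$

Thus $\int\eta\sigma\le Cr$, and Eq. (11) proves Eq. (9).

### D. Proof of Theorem 1

Fix a smooth function $\chi$ supported in $(-1,1)$ with $\chi(0)=1$. Define

$$
u_i(y)=\chi\big(2^{-i}(y-a)\big),\qquad 0\le i<J:=\lfloor\log_2d(a)\rfloor+1 .
$$

Since $-v\le g_-w$, Eq. (9) implies $S_-(u_i)\le C2^i$ and $S_+(u_i)\le C2^{-i}$. In Eq. (8), let $u$ be the narrower of two such fields. Then

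$$
|\langle D_{u_i}\Psi,D_{u_k}\Psi\rangle|\le C\,2^{-|i-k|/2}.
$$

Deformations on different scales are therefore almost orthogonal. Their average $u=J^{-1}\sum_iu_i$ satisfies

$$
u(a)=1,\qquad \|D_u\Psi\|^2\le C/J .
$$

Finally, $2\Psi D_u\Psi=\sum_j\partial_j[u(x_j)\Psi^2]$. Integrating out the bosons leaves $(u\rho)'$. Consequently

$$
\rho(a)=\langle{\rm sgn}(a-X)\Psi,\,D_u\Psi\rangle\le\|D_u\Psi\|\le C/\sqrt J ,
$$

which is Eq. (3). ∎

### E. Impenetrable particles

The rate in Eq. (3) is optimal for a bound that covers all couplings. For $M=m$ and $g=g_{\rm IB}=\infty$, there is one ground state for each number $k$ of bosons to the left of the impurity. In it, $X$ is distributed as the $(k+1)$th of $N+1$ free fermions.

The number of these fermions in $[0,x]$ has mean $nx+O(1)$ and variance $O(\ln N)$ (cf. Ref. [18]). The variance bound follows because their correlation kernel is bounded by $C\min(1,|x-y|^{-1})$. For $k=\lfloor N/2\rfloor$, Chebyshev's inequality puts half of the impurity's weight within $O(\sqrt{\ln N})$ of the center. Hence $\rho$ reaches a value of order $1/\sqrt{\ln N}$ there.

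## IV. Polaron mass and the energy cost of localization

### A. Dispersion of the polaron

At finite coupling the impurity can pass through the bosons, and one expects it to delocalize more strongly. We study this on a ring.

Let $E(P)$ be the lowest energy at total momentum $P\in(2\pi/L)\mathbb Z$. Taking the modulus of a wave function cannot raise its energy, so $E(0)$ is the ground-state energy. Let $E_B$ be the ground-state energy of the pure gas, and define

$$
E_p=E(0)-E_B,\qquad \delta(P)=E(P)-E(0),\qquad [P]={\rm dist}(P,2\pi n\mathbb Z).
$$

Three constants of the pure gas enter:

- its pressure $\Pi$;
- the energy $\varepsilon_s$ of Lieb's type-II excitation at momentum $\pi n$ [19], which is the black soliton at weak coupling;
- the boundary energy $E_w$ of a pair of hard walls [20].

We use the following facts as $N\to\infty$.

**(F1)** Every eigenstate of $H_B$ with momentum $q$ has energy at least $E_B+v_*[q]-o(1)$, uniformly in the state. Here $v_*=\varepsilon_s/(\pi n)$.

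**(F2)** For fixed $\ell$, the ground-state energy of $N$ bosons between hard walls at distance $L-\ell$ is at most $E_B+\Pi\ell+E_w+o(1)$. Moreover, $E_w<\varepsilon_s$.

**(F3)** For each $\alpha>0$ there is a constant $C_\alpha$, independent of $N$, with $H_B-\alpha W\ge E_B-C_\alpha$.

Facts (F1) and (F2) express known properties of the Lieb–Liniger gas. In particular, $E_w<\varepsilon_s$ was pointed out in Ref. [20]. The Appendix derives them in the finite-size form needed here.

To prove (F3), fix $X=0$ and consider the ground state of $H_B-\alpha W$. The derivations of Eqs. (4) and (9) apply with $\rho=\delta(y)$ and the impurity's kinetic terms omitted. One takes $h$ periodic and uses the weight $\eta=\sum_{k\in\mathbb Z}{\rm sech}(y+kL)$. It follows that $\langle W\rangle\le C$ in this state. Using it as a trial state for $H_B$ gives (F3).

**Theorem 2.** *Let $0\le g_{\rm IB}<\infty$, and suppose that $\limsup_{N\to\infty}E_p<\varepsilon_s$. Then there are positive constants $c,P_0,\ell_0$ such that, for all large $N$:*

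*(a) For all $|P|\le P_0$,*

$$
cP^2\le E(P)-E(0)\le \frac{P^2}{2M}.
$$

*(b) For $\ell_0\le\ell\le L/4$, every state in which the impurity lies in a given arc of length $\ell$ with probability at least $9/10$ has energy at least $E(0)+c/\ell^2$.*

*The hypothesis holds for every mass if $g_{\rm IB}n<\varepsilon_s$. It holds for every finite $g_{\rm IB}\ge0$ if*

$$
M>M_0:=\frac{27\pi^2\Pi^2}{8(\varepsilon_s-E_w)^3}.\tag{12}
$$

Part (a) bounds the effective mass between $M$ and $1/(2c)$, whichever way the limits $P\to0$ and $N\to\infty$ are taken. The exponent in (b) is optimal, since multiplying the ground state by a cosine lobe in $X$ of length $\ell$ costs $\pi^2/(2M\ell^2)$. In DMF, by contrast, confinement in the sense of (b) costs nothing once $\ell\ge3\lambda$.

The two sufficient conditions follow from trial states. A uniform impurity in the unperturbed gas gives $E_p\le g_{\rm IB}n$. Alternatively, put the impurity alone in an arc of length $\ell$ and the bosons in the remaining box. Optimizing $\ell$ in (F2) gives

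$$
\limsup E_p\le E_w+\min_\ell\Big(\Pi\ell+\frac{\pi^2}{2M\ell^2}\Big)=E_w+\frac32\Big(\frac{\pi^2\Pi^2}M\Big)^{1/3}.
$$

This is below $\varepsilon_s$ when Eq. (12) holds.

For $\gamma\ll1$, the expansions of Ref. [20] give $\varepsilon_s\simeq\frac43\sqrt\gamma\,n^2/m$ and $M_0\simeq54\pi^2m/\gamma$. At $\gamma=0.4$ the first estimate allows $mg_{\rm IB}/n\lesssim0.8$. This includes the region near $0.5$ where DMF self-trapping was found in Ref. [6]. For $\gamma=\infty$ one has $M_0=24m$.

### B. Energy gap near the momentum $\pi n$

A flat band would let the polaron carry momentum $\pi n$ for less energy than the gas needs to carry it. The bare impurity could, however, take up this momentum cheaply. The proof therefore switches off the coupling for a finite imaginary time and filters out large impurity momenta.

Choose $\Delta>0$ with $E_p\le\varepsilon_s-4\Delta$ for large $N$, and put $\kappa=\Delta/v_*<\pi$. We show that there is $\delta_0>0$, independent of $N$, such that for large $N$

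$$
\delta(P)\ge\delta_0\qquad\text{whenever }[P]\ge\pi-\kappa .\tag{13}
$$

We may assume $\delta:=\delta(P)\le\Delta$. Let $\Psi$ be a normalized lowest state of momentum $P$, and let $\Phi=|\Psi|$. For a time $\tau$ to be fixed below, define

$$
H_\alpha=H_B-E_B+\frac{\hat p^2}{2M}+\alpha W,\qquad
\mathcal J(\alpha)=\langle\Phi,e^{-\tau H_\alpha}\Phi\rangle-\langle\Psi,e^{-\tau H_\alpha}\Psi\rangle .
$$

*Removing the coupling.* The Feynman–Kac formula gives

$$
\mathcal J(\alpha)=\int d\mathcal W(\omega)\,e^{-\alpha\mathcal T(\omega)}
\Big[|\Psi(\omega_0)||\Psi(\omega_\tau)|-{\rm Re}\,\overline{\Psi(\omega_0)}\Psi(\omega_\tau)\Big].
$$

Here $\mathcal W$ is the positive path measure of $H_0$, and $\mathcal T$ is the local time of impurity–boson contacts. The bracket is nonnegative, so Cauchy–Schwarz gives

$$
\mathcal J(0)^2\le\mathcal J(g_{\rm IB})\,\mathcal J(-g_{\rm IB}).
$$

Since $H_{g_{\rm IB}}\ge E_p\ge0$, we have $\mathcal J(g_{\rm IB})\le e^{-\tau E_p}(1-e^{-\tau\delta})\le\tau\delta$. By (F3), $\mathcal J(-g_{\rm IB})\le e^{C\tau}$. Therefore

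$$
\delta\ge\tau^{-1}e^{-C\tau}\mathcal J(0)^2 .\tag{14}
$$

*Filtering the impurity momentum.* Put $B=e^{-\tau(H_B-E_B)}$, and let $T_y$ translate the impurity by $y$. The operator $BT_y$ preserves positivity and has norm at most one. Hence

$$
j(y)=\langle\Phi,BT_y\Phi\rangle-{\rm Re}\langle\Psi,BT_y\Psi\rangle
$$

lies between $0$ and $2$. If $G_s$ is the normalized Gaussian of variance $s^2$, then

$$
\int G_s\,j\,dy=\langle\Phi,Be^{-s^2\hat p^2/2}\Phi\rangle-\langle\Psi,Be^{-s^2\hat p^2/2}\Psi\rangle .\tag{15}
$$

For $s_0=\sqrt{\tau/M}$ this equals $\mathcal J(0)$. We first estimate it at $s=v_*\tau$, with $\tau$ large enough that $s\ge s_0$.

For the first term, use $G_s\ge(s_0/s)G_{s_0}$, positivity, and Jensen's inequality. Since $\langle\Phi,H_0\Phi\rangle\le E_p+\delta\le\varepsilon_s-3\Delta$,

$$
\langle\Phi,Be^{-s^2\hat p^2/2}\Phi\rangle\ge\frac{s_0}s\langle\Phi,e^{-\tau H_0}\Phi\rangle
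\ge\frac{e^{-\tau(\varepsilon_s-3\Delta)}}{v_*\sqrt{M\tau}} .\tag{16}
$$

For the second term, note that a component of $\Psi$ with impurity momentum $q$ has boson momentum $P-q$. For large $N$, (F1) bounds its $H_B-E_B$ from below by

$$
v_*([P]-|q|)-\Delta\ge\varepsilon_s-2\Delta-v_*|q|.
$$

Therefore

$$
\langle\Psi,Be^{-s^2\hat p^2/2}\Psi\rangle\le e^{-\tau(\varepsilon_s-2\Delta)}\sup_qe^{s|q|-s^2q^2/2}
=e^{1/2-\tau(\varepsilon_s-2\Delta)}=:c_1 .
$$

Fix $\tau$, independently of $N$, so large that the right side of Eq. (16) exceeds $2c_1$. Equation (15) then gives $\int G_sj\ge c_1$.

Choose $Y$ with $2\int_{|y|>Y}G_s\le c_1/2$. For $|y|\le Y$ we have $G_{s_0}\ge e^{-Y^2/2s_0^2}G_s$. Since $0\le j\le2$,

$$
\mathcal J(0)=\int G_{s_0}j\ge\tfrac12c_1e^{-Y^2/2s_0^2}.
$$

Together with Eq. (14), this proves Eq. (13).

### C. Small momenta and confined states

Write a lowest state of momentum $P$ as $\Psi=\Phi e^{i\vartheta}$. For an integer $k\ge1$, the state $\Phi e^{ik\vartheta}$ lies in the form domain and has momentum $kP$. Its energy is that of $\Phi$ plus $k^2$ times the phase part of the kinetic energy of $\Psi$. The energy of $\Phi$ is at least $E(0)$, so

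$$
\delta(kP)\le k^2\delta(P).\tag{17}
$$

If $0<[P]\le\kappa$, take $k=\lfloor\pi/[P]\rfloor$. Then $[kP]\ge\pi-\kappa$, and Eqs. (13) and (17) give

$$
\delta(P)\ge\delta_0[P]^2/\pi^2 .\tag{18}
$$

This is the lower bound in (a). The upper bound follows by multiplying the ground state by $e^{iPX}$.

For arbitrary $P$, the pigeonhole principle gives a positive integer $k\le k_*:=\lceil2\pi/\kappa\rceil$ with $[kP]\le\kappa$. Put $b=k_*!$, so that $[bP]\le(b/k)[kP]$. Equations (17) and (18) imply

$$
\delta(P)\ge\frac{\delta_0[bP]^2}{\pi^2b^2}\qquad\text{for all }P.
$$

Let $a$ be a positive multiple of $b$, and let $U_a$ translate all particles by $a$. We have $1-\cos Pa\le a^2[bP]^2/(2b^2)$. Decomposing any normalized state $\psi$ by total momentum therefore gives

$$
\langle\psi,H\psi\rangle-E(0)\ge\frac{2\delta_0}{\pi^2a^2}\big(1-{\rm Re}\langle\psi,U_a\psi\rangle\big).
$$

For $b\le\ell\le L/4$, choose $a\in(\ell,2\ell]$. The arc in (b) is then disjoint from its translate, so $|\langle\psi,U_a\psi\rangle|\le2/\sqrt{10}<2/3$. The excess energy is at least $\delta_0/(6\pi^2\ell^2)$, which proves (b). ∎

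## V. Summary

We proved that an impurity of finite mass does not self-localize in the bulk of a one-dimensional Bose gas in a box, at any interaction strength. This turns the numerical conclusion of Ref. [6] into a theorem for the thermodynamic limit and extends it to attractive impurities. The logarithmic rate is optimal when impenetrable particles are included.

On a ring we also proved a finite effective mass and an $\ell^{-2}$ cost of confinement whenever a repulsive polaron has less energy than a black soliton. For sufficiently heavy impurities this covers every finite repulsion.

The constants are not optimized and give no numerical information at $N=40$. Three questions remain open here:

- whether the bulk impurity density in the box is of order $1/L$ at finite coupling;
- whether the mass is finite for attractive impurities, and for repulsive ones with $E_p\ge\varepsilon_s$;
- where exactly the transition to edge localization occurs.

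## Appendix: Bethe-ansatz estimates for the pure gas

### A. Dressed energy and momentum

Let $\theta(k)=2\arctan(k/\gamma)$, with $\theta=0$ for $\gamma=\infty$, and define

$$
(\mathcal Kf)(k)=\frac1{2\pi}\int_{-Q}^Q\theta'(k-q)f(q)\,dq .
$$

This operator has a nonnegative kernel and supremum norm below one. The dressed momentum $p$ and dressed energy $\varepsilon$ solve [19,21]

$$
p'=1+\mathcal Kp',\qquad\varepsilon=\tfrac12k^2-\mu+\mathcal K\varepsilon ,
$$

with $p(0)=0$. The conditions $p(Q)=\pi$ and $\varepsilon(\pm Q)=0$ fix $Q$ and $\mu$. In these terms,

$$
\varepsilon_s=-\varepsilon(0),\qquad \Pi=-\frac1{2\pi}\int_{-Q}^Q\varepsilon .
$$

Differentiation gives $\varepsilon'=k+\mathcal K\varepsilon'$. On odd functions, $\mathcal K$ has a nonnegative kernel on the positive half-line, so $\varepsilon'(k)\ge k$ for $k\ge0$. Thus $\varepsilon$ is negative on $(-Q,Q)$ and positive outside $[-Q,Q]$, and

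$$
|\varepsilon(k)|\le\varepsilon_s\ \ (|k|\le Q),\qquad|\varepsilon(k)|\ge\tfrac12Q\,\big||k|-Q\big| .\tag{A1}
$$

We also need

$$
|\varepsilon(k)|\ge v_*\,|p(|k|)-\pi| .\tag{A2}
$$

We prove this by the moving-plane method in integral form [22]. Let $0<\beta\le v_s:=\varepsilon'(Q)/p'(Q)$ and $f=\varepsilon'-\beta p'$, so that $f=k-\beta+\mathcal Kf$. We have $f<0$ on $[-Q,0]$ and $f(Q)\ge0$. Let $k_1$ be the first zero of $f$ in $[0,Q]$.

For $k\in(k_1,Q]$, put $k_c=(k+k_1)/2$ and $\tilde f(x)=f(x)-f(2k_c-x)$. For $x\in[k_c,Q]$,

$$
\tilde f(x)=2(x-k_c)+\int_{k_c}^QR(x,q)\tilde f(q)\,dq+\int_{-Q}^{2k_c-Q}R(x,q)f(q)\,dq ,
$$

where $2\pi R(x,q)=\theta'(x-q)-\theta'(x+q-2k_c)$.

The kernel $R$ has the sign of $q-k_c$. The last integral is nonnegative because $2k_c-Q\le k_1$. Iteration therefore gives $\tilde f(x)\ge2(x-k_c)$, and taking $x=k$ shows that $f(k)>0$. Thus $f<0$ on $[-Q,k_1)$ and $f>0$ on $(k_1,Q]$.

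For $\beta=v_s$ we have $f(Q)=0$, which forces $k_1=Q$ and $f\le0$ on $[-Q,Q]$. The integral equation then shows that $f$ increases for $k>Q$. Consequently $\varepsilon'\le v_sp'$ on $[0,Q]$ and $\varepsilon'\ge v_sp'$ beyond $Q$. Integrating the first inequality gives $v_*\le v_s$, and integrating the second gives Eq. (A2) for $k\ge Q$.

For $\beta=v_*$, the function $\varepsilon-v_*(p-\pi)$ vanishes at $0$ and $Q$. It first decreases and then increases, so it is nonpositive in between. This completes Eq. (A2).

### B. Periodic boundary conditions

The eigenstates of $H_B$ are labeled by sets of $N$ distinct numbers $I_j\in\mathbb Z+(N+1)/2$. Their real rapidities solve

$$
z(k_j)=2\pi I_j,\qquad z(k)=Lk+\sum_l\theta(k-k_l).
$$

The solution is unique for each set, and these states are complete [19,21,23]. Their energy is $\mathcal E=\sum k_j^2/2$ and their momentum is $q=(2\pi/L)\sum I_j$.

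Call $k$ a *site* if $z(k)/2\pi\in\mathbb Z+(N+1)/2$. Uniformly in the state, $L\le z'\le CL$ and $|z''|\le CL$. By the Euler–Maclaurin formula, the sum of a fixed smooth function $\varphi$ over the sites in $[-Q,Q]$ equals $\int_{-Q}^Q\varphi z'/2\pi+O(1)$. The error is $O(1/L)$ if $\varphi(\pm Q)=0$.

Insert $k_j^2/2-\mu=(\varepsilon-\mathcal K\varepsilon)(k_j)$ and use $\sum_j\theta'(k-k_j)=z'(k)-L$. This gives

$$
\mathcal E-\mu N+\Pi L=\sum_j\varepsilon(k_j)-\frac1{2\pi}\int_{-Q}^Q\varepsilon z'
=\sum_a|\varepsilon(k_a)|+O(1/L).\tag{A3}
$$

The index $a$ runs over *particles*, which are occupied sites outside $[-Q,Q]$, and *holes*, which are empty sites inside.

The ground state occupies a symmetric block of consecutive sites, with largest rapidity $Q_N\le\pi$. Replacing sums by integrals shows that $z'/L$ solves the equation for $p'$ with cutoff $Q_N$, up to $O(1/L)$. Also $z(Q_N)/L=\pi+O(1/L)$. The Neumann series shows that $p(Q)$ increases with the cutoff at rate at least one. Hence $Q_N=Q+O(1/L)$, and Eq. (A3) gives

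$$
E_B=\mu N-\Pi L+O(1/L).
$$

Since $v_*[q]\le\varepsilon_s$, it suffices to prove (F1) for $\mathcal E-E_B\le\varepsilon_s$. Sites are separated by at least a constant times $1/L$. Equations (A1) and (A3) therefore allow only $O(\sqrt L)$ particles and holes. Replacing sums by integrals again gives $z'/L=p'+O(L^{-1/2})$, uniformly on the real line.

Assign each particle and hole to its nearer Fermi point $\pm Q$. At each Fermi point, rearrange the quantum numbers so that the occupied ones become consecutive. This changes $\sum I_j$ by at most

$$
\sum_a\Big(\frac{|z(k_a)-z(\pm Q)|}{2\pi}+\frac12\Big).
$$

A block of $N$ consecutive quantum numbers has momentum in $2\pi\mathbb Z$. Since $p'\ge1$, we conclude that

$$
[q]\le\big(1+O(L^{-1/2})\big)\sum_a|p(|k_a|)-\pi|+O(L^{-1/2}).
$$

Equations (A2) and (A3) now give (F1).

### C. Hard walls

In a box of length $L'=L-\ell$, the ground state has positive rapidities satisfying [20,24]

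$$
z(k_j)=2\pi j,\qquad z(k)=2L'k+\sum_l\big[\theta(k-k_l)+\theta(k+k_l)\big]-\theta(2k),
$$

for $j=1,\dots,N$. The points $\pm k_j$ fill a symmetric block of the sites $z\in2\pi\mathbb Z$, except for the site $k=0$. As above, $k_N=Q+O(1/L)$.

Repeat the calculation of Eq. (A3) for these $2N$ points. The empty site contributes $\varepsilon_s$, and the term $\theta(2k)$ contributes an additional integral:

$$
2(\mathcal E-\mu N+\Pi L')=\varepsilon_s+\frac1\pi\int_{-Q}^Q|\varepsilon(k)|\,\theta'(2k)\,dk+O(1/L).
$$

Thus $\mathcal E=E_B+\Pi\ell+E_w+O(1/L)$, where

$$
E_w=\frac{\varepsilon_s}2+\frac1{2\pi}\int_{-Q}^Q|\varepsilon(k)|\,\theta'(2k)\,dk
\le\frac{\varepsilon_s}2\Big(1+\frac{\theta(2Q)}\pi\Big)<\varepsilon_s .
$$

After an integration by parts, this is the boundary energy of Ref. [20]. This proves (F2).
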